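\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\point}{\vspace{3mm}\par\refstepcounter{subsection}{\bf \thesubsection.} }
\newcommand{\epoint}[1]{\point{\em #1.} }
\newcommand{\tpoint}[1]{\point{\em #1. ---} }
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cT}{\mathcal T}
\newcommand{\cI}{\mathcal I}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\newcommand{\oh}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ep}{\epsilon}
\newcommand{\ka}{\kappa}
\newcommand{\De}{\Delta}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\PGL}{\operatorname{PGL}}

\begin{document}
\pagestyle{plain}
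\title{The characteristic numbers of plane quartics, by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zeuthen's characteristic numbers of smooth plane quartics, first
established by Vakil, are derived from the graph of the map taking a
quartic to its dual. The class of the boundary of this graph is found
from one Newton polyhedron and two applications of the localization
formula. The only enumerative input is the list of characteristic
numbers of conics, and the whole calculation can be done by hand.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\begin{verse}
To establish rigorously and with an exact determination of the limits
of their validity those geometrical numbers \dots\
--- Hilbert's fifteenth problem
\end{verse}

\point
Let $N_a$ be the number of smooth plane quartics passing through $a$
general points and tangent to $14-a$ general lines. Zeuthen \cite{Z}
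gave values for these fifteen {\em characteristic numbers} in 1873,
ending with $N_0=23{,}011{,}191{,}144$. Ten of them were confirmed by
Aluffi \cite{A} and van Gastel \cite{vG}. The full list was proved by
Vakil \cite{V}, who classified the relevant boundary divisors of a
space of genus 3 stable maps, found relations among them with test
families, and solved for the remaining unknowns using the
characteristic numbers of nodal quartics. Recently Kretschmer
\cite{Kr} gave a simpler alternative, in which the base scheme of the
tangency conditions is principalized by seven weighted blow-ups. The
details of the intersection calculation on the resulting space are
deferred there to later work.

We give a short proof of the full list (Theorem \ref{main}), arithmetic
included. It needs no moduli space of maps, no sequence of blow-ups,
and no count of nodal curves or of branched covers.

\epoint{Sketch of method}
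We work on the graph $\Gamma$ of the dual map and leave it singular.
The point and line conditions $\al$ and $\be$ satisfy $6\al=\be+E$,
where $E$ is the exceptional divisor, so it is enough to know the class
of $E$ as a combination of explicit families.

The components of $E$ are of two kinds. Those whose general quartic
contains no triple line can all be seen near the single quartic
$x^2y^2$. In suitable coordinates there, the base ideal has the same
integral closure as a monomial ideal. Its Newton polyhedron gives five
components, with their multiplicities (Section \ref{proofsec}).

The components lying over triple lines are never determined. Invariance
under $\PGL_3$ fixes their class up to three constants, and the
localization formula for a torus action gives three linear equations
for these (Section \ref{coeffsec}). The characteristic numbers of the
boundary are then the coefficients of seven short polynomials (Section
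\ref{charsec}).

\epoint{Sources}
The boundary families, and the recursion they lead to, are Zeuthen's;
we use Vakil's letters for them. The study of the problem through the
base scheme in $\PP^{14}$ goes back to \cite{A,vG}. Lemma \ref{limit}
is an easy case of Katz's method for finding limits of dual curves
(\cite{Ka}; see also \cite{EMS}). The closest earlier work is
\cite{Kr}, where the base ideal is shown to be locally monomial up to
integral closure after two weighted blow-ups, and where projection from
a point and the weighted homogeneity of the discriminant are also used.
Finding unknown coefficients from equivariant restrictions is in the
spirit of Rim\'anyi's method for Thom polynomials \cite{R}. What is
added here is the reduction to one chart, and the use of localization
in place of a local analysis at triple lines.

\section{Conventions and background results}

\point
The ground field is algebraically closed of characteristic 0. We use
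the same letter for a form and its divisor. If $F$ is a plane curve of
degree $d$, then $F^\vee(L)=\disc(F|_L)$ is a form of degree $d(d-1)$
on the dual plane, with coefficients of degree $2d-2$ in those of $F$.
It is non-zero exactly when $F$ is reduced, and it is the reduced
equation of the dual curve when $F$ is smooth. A point of $\PP^2$ is
regarded as a line in the dual plane, so that a sum of points is a
curve there.

Write a quartic as $F=f_0y^4+f_1y^3+\dots+f_4$, with $f_i$ a form of
degree $i$ in $x,z$. The restriction of $F^\vee$ to the pencil of lines
through $o=(0:1:0)$ is the binary form $\De=\disc(f_0,\dots,f_4)$ of
degree 12. It has weight 12 when $f_i$ is given weight $i$. If $f_0=0$,
then
\begin{equation}\label{pencil}
\De=f_1^2\De',\qquad\text{where }\De'=\disc(f_1,\dots,f_4).
\end{equation}

\epoint{The graph}\label{graph}
Let $J$ be the ideal on the space $\PP^{14}$ of quartics generated by
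the coefficients of $F^\vee$. Its blow-up is the closure
$\Gamma\subset\PP^{14}\times\PP^{90}$ of the graph of
$F\mapsto F^\vee$. If $\al$ and $\be$ are the two hyperplane classes,
the exceptional Cartier divisor $E$ has class $6\al-\be$.

We have $N_a=\al^a\be^{14-a}[\Gamma]$. Indeed, consider the incidence
scheme in $\Gamma\times(\PP^2)^a\times(\check\PP^2)^{14-a}$. It is flat
over $\Gamma$, with fibre $F^a\times D^{14-a}$ over $(F,D)$. The part
over singular quartics has dimension 27, so it does not dominate the
28-dimensional space of conditions. The part over smooth quartics is
reduced of dimension 28, so its fibre over general conditions is finite
and reduced.

\epoint{Three standard facts}
An {\em arc} is a morphism from $\operatorname{Spec}K[[t]]$, where $K$
is any extension of the ground field.
\begin{itemize}
\item[(A)] If two non-zero ideals on a variety have the same order on
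every arc centred at a given point, then near that point they have the
same integral closure. They then have the same normalized blow-up, with
the same exceptional Cartier divisor (\cite[\S6.8]{HS},
\cite[\S9.6]{L}).
\item[(B)] The normalized blow-up of a monomial ideal $\mathfrak c$ on
$\A^n$ is toric, with exceptional divisor $\sum v(\mathfrak c)D_v$.
Here $v$ runs over the primitive inner normals to the facets of the
Newton polyhedron, and $v(\mathfrak c)$ is the least $v$-weight of a
monomial in $\mathfrak c$. Taking the limit of the arc $(t^{v_i}z_i)_i$
identifies $\Gm^n/v(\Gm)$ with the open orbit of $D_v$
(\cite[\S10.3]{HS}, \cite[\S\S3.2, 11.3]{CLS}).
\item[(C)] If $\Gm$ acts on a scheme $Z$, push-forward from the fixed
locus $Z_0$ is an isomorphism of rational equivariant Chow groups once
the equivariant parameter is inverted \cite{EG}. If $Z_0$ is complete,
this defines an integral $\int_Z$, compatible with proper equivariant
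push-forward. If $Z$ is smooth, then
$\int_Z\gamma=\int_{Z_0}\gamma/c_{\rm top}(N_{Z_0/Z})$. We set the
equivariant parameter equal to 1.
\end{itemize}

\epoint{Limits of dual curves}
Let $F_t$ be an arc of quartics with reduced generic member; every
point of $\Gamma$ is the limit of such an arc. Suppose $F_0=y^dG$ with
$d\ge2$ and $y\nmid G$, and set $z=1$. When $d=2$, let $A(x)$ be the
value of $F_t(x,\cdot)$ at the critical point that tends to $y=0$. This
is a power series in $t$ with coefficients rational in $x$. Call its
leading coefficient $A_0(x)$. When $F_0=x^2y^2$, define $B(y)$ and
$B_0(y)$ symmetrically.

\tpoint{Lemma}\label{limit}
{\em {\rm (a)} If $G$ is reduced, then $\lim F_t^\vee=G^\vee+D$, where
$D$ is a divisor on the line $y=0$ (and $G^\vee$ is empty if $d\geq3$).
If $d=2$, then $D$ is the divisor of degree $10$ with affine equation
$G(x,0)^3A_0(x)$. If $d=3$, then $D$ contains the point $y=G=0$ at
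least twice.

{\rm (b)} If $F_0=x^2y^2$, then $\ord J=\ord A+\ord B$, and
$\lim F_t^\vee$ is the sum of the divisors of degree $6$ on the two
axes with affine equations $x^2A_0(x)$ and $y^2B_0(y)$.}

\begin{proof}
Write $\sim$ for equality of leading terms in $t$. Parametrize the
generic line $L$ by $\eta\mapsto(x+\sigma\eta,\eta)$, and factor
$F_t|_L=fg$ with $f$ monic and $f\equiv\eta^d\pmod t$. Then
$$F_t^\vee(L)=\disc f\cdot\Res(f,g)^2\cdot\disc g,\qquad
\Res(f,g)^2\sim G(x,0)^{2d}.$$
Let $y_1(x),\dots,y_d(x)$ be the roots of $F_t(x,\cdot)$ that tend to
0. They are Puiseux series in $t$ with coefficients algebraic in $x$.
The roots of $f$ are the solutions of $\eta_i=y_i(x+\sigma\eta_i)$, so
$$\eta_i-\eta_j=(y_i-y_j)(x+\sigma\eta_i)
+\bigl[y_j(x+\sigma\eta_i)-y_j(x+\sigma\eta_j)\bigr].$$
By Taylor's formula the bracket has higher order than $\eta_i-\eta_j$,
and hence $\eta_i-\eta_j\sim y_i(x)-y_j(x)$. Thus the leading
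coefficient of $\disc f$ is independent of $\sigma$. If $d=2$, expanding
$F_t(x,\cdot)$ about its critical point gives
$\disc f\sim-4A(x)/G(x,0)$.

In case (a), $\disc g\sim G^\vee(L)$, which gives the first two
statements. If $d=3$, a smooth point of $F_0$ lifts to a point of
$F_t$, and we can move this point to $o$ by a change of coordinates
depending on $t$. The third statement then follows from
(\ref{pencil}).

In case (b), symmetry gives $\disc g\sim-4\sigma^2B(y)/y^2$, where
$y=-x/\sigma$ is the intercept of $L$ on the second axis. Therefore
$F_t^\vee(L)\sim16\,x^2A(x)\cdot\sigma^6y^2B(y)$.
\end{proof}

\section{Boundary divisors}

\point
Below, $\ell,m,m_1,m_2$ are lines, $c$ is a smooth conic, and $D_n$ is
an effective divisor of degree $n$, lying on $\ell$ unless stated
otherwise. Let $H,P,Q,X,Y\subset\PP^{14}\times\PP^{90}$ be the closures
of the following families. Each is irreducible of dimension 13.
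$$
\begin{array}{c|l|l|l}
&\text{quartic}&\text{dual curve}&\\ \hline
H&c^2&2c^\vee+D_8&D_8\text{ on }c\\
P&\ell^2c&c^\vee+2p_1+2p_2+D_6&c\cap\ell=p_1+p_2\\
Q&\ell^2c&c^\vee+3p+D_7&c\cap\ell=2p\\
X&\ell^2m^2&3p+D_6+D_3&p=\ell\cap m,\ D_3\text{ on }m\\
Y&\ell^2m_1m_2&4p+D_8&p=\ell\cap m_1\cap m_2
\end{array}
$$
We also need two smooth projective varieties of dimension 14,
$$\cT=\{(\ell,m,p,D_{10}):p\in\ell\cap m\},\qquad
\cI=\{(\ell,D_{12})\}.$$
They map to $\PP^{14}\times\PP^{90}$ by $(\ell^3m,\,2p+D_{10})$ and
$(\ell^4,\,D_{12})$.

As in Schubert's calculus, the letter naming a variable point or line
also names the corresponding hyperplane class. We write $\zeta$ for the
class of the condition that $D_n$ meet a given line.

\tpoint{Theorem}\label{boundary}
{\em As cycles on $\PP^{14}\times\PP^{90}$,
$$[E]=2H+4P+3Q+3X+4Y+T+I,$$
where $T$ and $I$ are the push-forwards of $\PGL_3$-invariant divisors
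on $\cT$ and $\cI$. The first of these divisors is pulled back from the
variety of triples $(\ell,p,D_{10})$, and their classes are
$$\ka_1(\zeta-5\ell)+\ka_2(p-\ell/2)\qquad\text{and}\qquad
\ka_3(\zeta-6\ell)$$
for some integers $\ka_1,\ka_2,\ka_3$.}

\section{Proof of Theorem \ref{boundary}}\label{proofsec}

Every component of $E$ has dimension 13, is invariant under $\PGL_3$,
and lies over the non-reduced quartics.

\epoint{Triple lines}
Consider a component whose general quartic is $\ell^3m$ with
$m\ne\ell$. By Lemma \ref{limit}(a) it is the birational image of an
invariant divisor on $\cT$. The subgroup fixing $\ell$ pointwise is
transitive on the lines $m\neq\ell$ through $p$. So this divisor is
pulled back from the bundle $\PP\cU\times\PP(\Sym^{10}\cU)$ over
$\check\PP^2$, where $\cU$ is the tautological bundle of rank 2 and
$c_1(\cU)=-\ell$.

On a fibre, the divisor is defined by a form of some degree $i$ in
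$D_{10}$ and $j$ in $p$. This form transforms under
$\operatorname{GL}_2$ by a power of the determinant, and the scalar
matrices show that the power is $5i+j/2$. The divisor is therefore the
zero locus of a map $\oh(-i\zeta-jp)\to(\det\cU)^{5i+j/2}$, and has
class $i(\zeta-5\ell)+j(p-\ell/2)$. In the same way, a component over
the quartics $\ell^4$ is a divisor on $\cI$ whose class is a multiple
of $\zeta-6\ell$. Adding these components with their multiplicities
gives $T$ and $I$.

\epoint{A slice}
The image in $\PP^{14}$ of any other component is closed and invariant,
and contains either a smooth double conic or a quartic $y^2G$ with
$G(1,0,0)\ne0$. Both specialize within their orbit closures to
$x^2y^2$ (in the second case, scale $y$ and $z$ to zero). So the image
contains $x^2y^2$.

Let $S\cong\A^{10}$ be the family of quartics
$$F=(xy-u)^2+w+a(x)+b(y),\qquad
a(x)=\sum_{i=1}^4a_ix^i,\quad b(y)=\sum_{i=1}^4b_iy^i.$$
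The tangent space to the $\operatorname{GL}_3$-orbit of $x^2y^2$ is
spanned by $x^3y$, $x^2y^2$, $xy^3$, $x^2y$, $xy^2$, and the tangent
space to $S$ at the origin by the other ten monomials. After shrinking
$S$ about the origin, $\PGL_3\times S\to\PP^{14}$ is thus smooth.
Blowing up commutes with smooth base change, and multiplicities are
preserved. It remains to find the components of the exceptional divisor
$E_S$ of the blow-up of $S$ along $J$: they sweep out the remaining
components of $E$, with the same multiplicities.

\epoint{The base ideal on the slice}
Take an arc in $S$ on which $u,w,a_i,b_1$ vanish at $t=0$. Since
$F(x,u/x+\eta)=w+a(x)+x^2\eta^2+b(u/x+\eta)$, the critical value is
\begin{equation}\label{crit}
A=w+a(x)+b(u/x)-\frac{b'(u/x)^2}{4(x^2+b_2)}\,\bigl(1+O(t)\bigr).
\end{equation}
Define monomial ideals
$$\fa=(w,\ a_i,\ u^ib_i,\ b_1^2),\qquad
\fb=(w,\ b_i,\ u^ia_i,\ a_1^2)\qquad(1\le i\le4).$$

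Suppose the arc is centred at the origin, and let $m=\ord\fa$. Each
term of $b'(u/x)^2$ other than $b_1^2$ is a multiple of some
$b_j\cdot u^ib_i$, so has order greater than $m$. Hence
$$A\equiv w+a(x)+b(u/x)-b_1^2/4x^2\pmod{t^{m+1}}.$$
The generators of $\fa$ appear here with distinct powers of $x$, except
for $u^2b_2$ and $b_1^2$. These two cannot both have order $m$, because
their product is $b_2(ub_1)^2$. So nothing cancels in order $m$, and
$\ord A=\ord\fa$. Likewise $\ord B=\ord\fb$, and Lemma \ref{limit}(b)
gives
$$\ord J=\ord\fa\fb.$$
(If the generic member of the arc is non-reduced, then $A$ or $B$ is
zero and both sides are infinite.) By (A), (B) and the projection
formula, $[E_S]$ is the push-forward of $\sum v(\fa\fb)D_v$, summed
over the facets of the Newton polyhedron of $\fa\fb$.

\epoint{The Newton polyhedron}
This polyhedron is cut out of the positive orthant by the inequalities
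$v\ge v(\fa)+v(\fb)$, one for each non-negative weight vector $v$.
Given $v$, put $m=v(\fa)$, $n=v(\fb)$ and $r=v(u)$. By symmetry assume
$m\ge n$. Then $v$ is at least as large, in each coordinate, as the
vector $v_{m,n,r}$ given by
\begin{gather*}
u\mapsto r,\qquad w,a_i\mapsto m,\qquad b_1\mapsto\max(n,\,m-r,\,m/2),\\
b_j\mapsto\max(n,\,m-jr)\quad(j=2,3,4).
\end{gather*}
For all $m\ge n\ge0$ and $r\ge0$, this vector is at least $m$ on $\fa$
and at least $n$ on $\fb$. So the inequalities $v_{m,n,r}\ge m+n$ and
their mirror images suffice.

These inequalities depend piecewise linearly on $(m,n,r)$, so only the
extreme rays of the domains of linearity are needed. In the half-strip
$m=1$, with coordinates $(n,r)$, the walls are the three segments from
$(1,0)$ to $(0,1/j)$, and the three legs from $(\frac12,\frac12)$ to
$(1,0)$, $(0,\frac12)$ and $(\frac12,\infty)$. They meet only at their
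ends. The ray $(m,n,r)=(0,0,1)$ gives a wall of the orthant, and
$(1,0,0)$ gives a weaker inequality than $(1,1,0)$. Five rays are left.
$$
\begin{array}{c|cccccc|c|c|c}
(m,n,r)&u&w,a_i&b_1&b_2&b_3&b_4&v(\fa\fb)&\text{family}&\text{degree}\\ \hline
(1,1,0)&0&1&1&1&1&1&2&H&1\\
(2,0,1)&1&2&1&0&0&0&2&P&2\\
(3,0,1)&1&3&2&1&0&0&3&Q&1\\
(4,0,1)&1&4&3&2&1&0&4&Y&1\\
(2,1,1)&1&2&1&1&1&1&3&X&1
\end{array}
$$

\epoint{The five limits}
To justify the last two columns, take general values of the ten
coordinates and multiply each by the power of $t$ listed. We find the
limit in $\Gamma$, and the degree of the resulting map from
$\Gm^{10}/v(\Gm)$ onto its image. After the first case we use
(\ref{crit}) and Lemma \ref{limit}, with $\ell=y$ and $p$ the origin.

\smallskip
($H$) The arc is $c^2+tG$, where $c=xy-u$ and $G=w+a(x)+b(y)$. If
$c|_L=(\eta-q_1)(\eta-q_2)$, the roots on $L$ are
$q_i\pm\sqrt{-tG(q_i)}/(q_1-q_2)+\cdots$, so the discriminant has
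leading term $16t^2(q_1-q_2)^4G(q_1)G(q_2)$. The limit is
$2c^\vee+D_8$, where $D_8$ is cut on $c$ by $w+a(x)+b(u/x)$. It
determines $u$ and $(w:a_i:b_i)$, so the degree is 1.

\smallskip
($P$) Here $F_0=y^2c$ with $c=x^2+b_2+b_3y+b_4y^2$, and
$$A_0=w+a(x)+u^2-\frac{(2ux-b_1)^2}{4(x^2+b_2)}.$$
The limit lies in $P$, with $D_6$ given by the sextic $(x^2+b_2)A_0$.
Given $c$ and this sextic, the value of $2ux-b_1$ at each root of
$x^2+b_2$ is known up to sign. Each of the four choices determines
$u,b_1,w,a_i$. The substitution $t\mapsto-t$ identifies the choices in
pairs, so the degree is 2.

\smallskip
($Q$) Here $F_0=y^2(x^2+b_3y+b_4y^2)$ and
$A_0=w+a(x)+\sum_{i\le3}b_i(u/x)^i$. The limit lies in $Q$, with $D_7$
given by $x^3A_0$. Normalize $u=1$. Then $F_0$ determines $b_3$ and
$b_4$, and $D_7$ determines the rest.

\smallskip
($Y$) Here $F_0=y^2(x^2+b_4y^2)$ and $A_0=w+a(x)+b(u/x)$. The dual of
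the line pair is $2p$, so the limit lies in $Y$, with $D_8$ given by
$x^4A_0$. With $u=1$, all coordinates are again determined.

\smallskip
($X$) Here $F_0=x^2y^2$, $x^2A_0=x^2(w+a(x))+ub_1x-b_1^2/4$ and
$y^2B_0=y^2b(y)$. The limit lies in $X$, with $D_6$ given by $x^2A_0$
and $D_3$ by $b(y)/y$. With $b_1=1$, all coordinates are determined.

\smallskip
In each case the limits fill a variety of dimension 9, so $v$ does
correspond to a facet. The component of $E$ swept out lies in the
family named, and equals it by dimension. Its multiplicity is
$v(\fa\fb)$ times the degree. The mirror images sweep out the same
components. This proves Theorem \ref{boundary}. \qed

\section{Determining coefficients using a torus action}\label{coeffsec}

\point
Let $\Gm$ act on quartics $\sum f_iy^{4-i}$ with weight $i$ on $f_i$,
and let $W$ be one of
$$W_0=\{f_0\ne0\},\qquad W_1=\{f_0=0,\ f_1\ne0\}.$$
The first is $\A^{14}$, with weights $1,2,3,4$ occurring $2,3,4,5$
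times. The second consists of the quartics having $o$ as a smooth
point. It is the bundle $\oh(\ep)^{12}$ over the line
$\PP^1=\{[f_1]\}$ with hyperplane class $\ep$, and the weights $1,2,3$
occur $3,4,5$ times. In both cases $\PGL_3\times W\to\PP^{14}$ is
smooth. (For $W_1$, the orbits are transverse to $F(o)=0$ because
$dF(o)\neq0$.) So the part $\Gamma_W$ of $\Gamma$ over $W$ is
birational to $W$, and Theorem \ref{boundary} restricts to $W$ with the
same multiplicities.

The action contracts $W$ to $y^4$, or to the quartics $f_1y^3$. Over
these, every dual curve is a divisor on $y=0$ by Lemma \ref{limit}, so
its restriction to the pencil through $o$ is non-zero. The locus in
$\Gamma_W$ where this restriction vanishes is closed and invariant, and
is therefore empty. Thus $(F,\De)$ extends to a proper equivariant
morphism $\Gamma_W\to W\times\PP^{12}$, with trivial action on
$\PP^{12}$, and $E_W$ is cut out by the coefficients of $\De$. Its
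equivariant class is
$$\chi=12-\be\ \text{ over }W_0,\qquad
\chi=6+6\ep-\be\ \text{ over }W_1,$$
where $\be$ is now pulled back from $\PP^{12}$. This class is
invertible after localization, so (C) gives
\begin{equation}\label{loc}
\int_W1=\int_{\Gamma_W}1=\int_{[E_W]}\frac1\chi.
\end{equation}
Over $W_1$ we may also insert $\ep$. Equivalently, we omit the
integration over $\PP^1$ and read (\ref{loc}) in
$\mathbb Q[\ep]/(\ep^2)$.

\epoint{How the terms are evaluated}
Push each family forward to $W\times\PP^{12}$, and parametrize the
image by the factors of $F$ and $\De$, as in the tables below. The
parameters are of three types.
\begin{itemize}
\item A line $\ell=y+(\text{linear form in }x,z)$. This ranges over
$\A^2$ with weights $1,1$, and contributes the factor 1.
\item Linear forms $g$ and quadratic forms $q$ in $x,z$. Each is taken
in the tautological line bundle over its projective space, so that
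$[\De]$ is still defined when the form vanishes. The hyperplane classes
are $p$ and $\eta$ respectively. Each line bundle contributes the
reciprocal of its equivariant Chern class.
\item A binary form $D_n\in\PP^n$. This is integrated out by
$\int_{\PP^n}\zeta^j/(\xi-\zeta)=\xi^{j-n-1}$ ($j=0,1$), for any
invertible $\xi$ not involving $\zeta$.
\end{itemize}
The parameter spaces are proper over $W$, since multiplication of forms
is a finite map. By invariance, the divisors $T$ and $I$ are pulled
back from $\PP^1\times\PP^{10}$ and $\PP^{12}$, where they have classes
$\ka_1\zeta+\ka_2p$ and $\ka_3\zeta$. What is left is to extract the
coefficient of each $p$ and each $\eta^2$.

\epoint{Calculating $\ka_1$ and $\ka_2$}
The families $H$, $X$ and $I$ miss $W_1$, as their quartics have no
smooth point. Put $\theta=6+4\ep$. By (\ref{pencil}), $\chi$ is
$\theta$ minus the hyperplane class of $[\De']\in\PP^{10}$. As $F$ is
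defined up to scale, the bundle containing $q$ is twisted by
$\oh(\ep)$. On $T$ we have $p=\ep$.
$$\renewcommand{\arraystretch}{2.1}
\begin{array}{c|l|l|c|l}
&F&\De'&\text{integrand}&\theta^{10}\cdot\text{integral}\\ \hline
P&\ell^2(f_1\ell+q)&q^2D_6&\dfrac1{(1+\ep-\eta)(\theta-2\eta)^7}&1392-776\ep\\
Q&\text{same, }q\in\langle g^2\rangle&g^3D_7&\dfrac1{(1+\ep-2p)(\theta-3p)^8}&216-96\ep\\
Y&\text{same, }q\in\langle f_1^2\rangle&f_1^2D_8&\dfrac1{(1-\ep)(\theta-2\ep)^9}&6+28\ep\\
T&f_1\ell^3&D_{10}&\dfrac{\ka_1\theta+\ka_2\ep}{\theta^{11}}&\ka_1+\ka_2\ep/6
\end{array}
$$
(With $\rho=\theta/(1+\ep)=6-2\ep$, the first two entries of the last
column are $\rho^3+14\rho^2+112\rho$ and $2\rho^2+24\rho$.) The left
side of (\ref{loc}), multiplied by $\theta^{10}$, is
$$\frac{(6+4\ep)^{10}}{(1+\ep)^3(2+\ep)^4(3+\ep)^5}=15552.$$
With the multiplicities $4,3,4$ of $P,Q,Y$, we get
$15552=6240-3280\ep+\ka_1+\ka_2\ep/6$, so
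$$\ka_1=9312,\qquad\ka_2=19680.$$

\epoint{Calculating $\ka_3$}
Over $W_0$ the forms $g$ have weight 1 and the forms $q$ have weight 2.
{\small
$$\renewcommand{\arraystretch}{2.2}\setlength{\arraycolsep}{3pt}
\begin{array}{c|l|l|c|r}
&F&\De&\text{integrand}&12^{11}\cdot\text{integral}\\ \hline
H&(\ell^2+q)^2&q^2D_8&\dfrac{2^8}{(2-\eta)(12-2\eta)^9}&41472\\
P&\ell^2(\ell^2+2g\ell+q)&q^2q'D_6&\dfrac{2^3}{(2-\eta)(2-\eta')(12-2\eta-\eta')^7}&58032\\
Q&\ell^2(\ell^2+(g_2+g_3)\ell+g_1^2)&g_1^3g_2g_3D_7&
\dfrac{1/2}{(12-3p_1-p_2-p_3)^8\prod(1-p_i)}&7848\\
X&\ell^2(\ell+g)^2&g^3D_9&\dfrac{84}{(1-p)(12-3p)^{10}}&3528\\
Y&\ell^2(\ell+g)(\ell+g')&g^4D_8&\dfrac{1/2}{(1-p)^2(12-4p)^9}&360\\
T&\ell^3(\ell+g)&g^2D_{10}&\dfrac{\ka_1(12-2p)+\ka_2p}{(1-p)(12-2p)^{11}}&32\ka_1+\ka_2\\
I&\ell^4&D_{12}&\ka_3/12^{12}&\ka_3/12
\end{array}
$$}%
The numerators arise as follows.
\begin{itemize}
\item The family $H$ has degree $2^8$ over its image, since the conic
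projects two-to-one from $o$. The family $X$ has degree
$\binom93=84$, from the splittings $D_9=D_6+D_3$.
\item For $P$, the form $g$ does not occur in $\De$, and simply ranges
over $\A^2$. We impose $q+q'=g^2$, which is three equations of weight
2. The triples $(g,q,q')$ form a complete intersection of dimension 5
with no extra component, because the part where $qq'=0$ has dimension
4.
\item For $Q$, we impose $2g_1=g_2-g_3$, which is two equations of
weight 1. The triples form a complete intersection of dimension 4, and
the part where $g_1g_2g_3=0$ has dimension 3. Exchanging $g_2$ and
$g_3$ shows that the parametrization is two-to-one.
\item For $Y$, the forms $g$ and $g'$ lie in the same tautological
line, and the parametrization is again two-to-one.
\end{itemize}
The left side of (\ref{loc}), multiplied by $12^{11}$, is
$12^{11}/(2^33^44^5)=1119744$. Hence
$$1119744=2\cdot41472+4\cdot58032+3\cdot7848+3\cdot3528+4\cdot360
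+317664+\ka_3/12,$$
and $\ka_3=12\cdot451440=5417280$.

\section{Characteristic numbers of boundary divisors}\label{charsec}

\point
For a cycle $Z$ of dimension 13, consider the ordinary integral
$$\Phi_Z=\int_Ze^{s\al+\be}
=\sum_a\frac{s^a}{a!\,(13-a)!}\,\al^a\be^{13-a}[Z].$$
On each family the quartic and the dual curve are products of forms, so
$\al$ and $\be$ are the corresponding sums of hyperplane classes, and
the exponential factors.

We take $(c,c^\vee)$ in the variety $\cC$ of complete conics, with
hyperplane classes $\mu$ and $\nu$. The characteristic numbers of
conics are $1,2,4,4,2,1$ (by B\'ezout's theorem and duality), so
$$\int_\cC e^{s\mu+t\nu}
=\tfrac1{120}(s^5+10s^4t+40s^3t^2+40s^2t^3+10st^4+t^5).$$
Factors of $\mu$ or $\nu$ are inserted by differentiating.

We order the points of $D_n$, divide by $n!$, and integrate them out
one at a time. For a point $p$ moving on a line $\ell$, push-forward
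sends $1,p,p^2$ to $0,1,\ell$, so it sends $e^p$ to $1+\ell/2$. On a
conic it sends $e^p$ to $2+\mu/2$. Thus a line of multiplicity $d$
carrying $n$ ordered points contributes
$$e^{ds\ell}(1+\ell/2)^n=1+U_n\ell+V_n\ell^2,\qquad
U_n=ds+\frac n2,\quad V_n=\frac{U_n^2}2-\frac n8.$$
Here $d=2$ for $n\le8$, $d=3$ for $n=10$, and $d=4$ for $n=12$. If this
line turns about a point $p$, its contribution pushes forward to
$U_n+V_np$. Similarly, a simple line turning about $p$ gives
$s+s^2p/2$.

\epoint{The divisor $H$}
Here $\al=2\mu$ and $\be=2\nu+\zeta$, so
\begin{align*}
8!\,\Phi_H&=\int_\cC e^{2s\mu+2\nu}(2+\mu/2)^8\\
&=\tfrac2{15}(512s^5+7680s^4+45440s^3+112160s^2+114330s+39197).
\end{align*}

\epoint{The divisor $P$}
Here $\al=2\ell+\mu$ and $\be=\nu+2p_1+2p_2+\zeta$. Let $p_1,p_2$ move
freely on $\ell$; the diagonal has class $p_1+p_2-\ell$. Requiring
$c|_\ell$ to vanish at $p_1$, and then residually at $p_2$, gives the
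class $(\mu+2p_1)(\mu+\ell+p_2-p_1)$. This locus has dimension 7 and no
extra component, since the part over singular conics has dimension 6.
Multiply its class by $\frac12e^{2p_1+2p_2}$, where the $\frac12$
undoes the ordering, and integrate out $p_1$ and $p_2$. The result is
$$(1+2\mu+2\mu^2)+4(1+\mu)^2\ell+2(2+\mu)^2\ell^2.$$
Therefore
\begin{align*}
6!\,\Phi_P&=\int_\cC e^{s\mu+\nu}
\bigl[2(2+\mu)^2+4U_6(1+\mu)^2+V_6(1+2\mu+2\mu^2)\bigr]\\
&=\tfrac1{480}(8s^7+216s^6+2495s^5+14220s^4+42320s^3\\
&\hspace{4cm}+63248s^2+41806s+8555).
\end{align*}

\epoint{The divisor $Q$}
Here $\al=2\ell+\mu$ and $\be=\nu+3p+\zeta$. On the product of $\cC$
with the variety of flags $p\in\ell$, the conditions $p\in c$ and
$\ell\in c^\vee$ meet properly in every fibre over $\cC$. They cut out
the tangent flags of $c$ with multiplicity 2. So we multiply
$\frac12(\mu+2p)(\nu+2\ell)$ by $e^{3p}(1+U_7\ell+V_7\ell^2)$ and use
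$p^2\ell=p\ell^2=1$:
\begin{align*}
7!\,\Phi_Q&=\int_\cC e^{s\mu+\nu}\bigl[2U_7+6+(3U_7+\tfrac92)\mu
+(3U_7+V_7)\nu+(\tfrac94U_7+\tfrac32V_7)\mu\nu\bigr]\\
&=\tfrac1{480}(96s^6+1972s^5+13450s^4+39400s^3+51040s^2+25876s+3487).
\end{align*}

\epoint{The divisors $X$ and $Y$}
All the lines turn about $p$, so
\begin{align*}
6!\,3!\,\Phi_X&=\int_{\PP^2}e^{3p}(U_6+V_6p)(U_3+V_3p)\\
&=\tfrac1{16}(64s^4+672s^3+2016s^2+2196s+747),\\
8!\,\Phi_Y&=\tfrac12\int_{\PP^2}e^{4p}(U_8+V_8p)(s+s^2p/2)^2\\
&=\tfrac14(5s^5+50s^4+142s^3+120s^2).
\end{align*}

\epoint{The divisors $T$ and $I$}
For one point on $\ell$, the class $(p-\ell/2)e^p$ pushes forward to
$1+\ell/2-\ell^2/4$. Hence $(\zeta-n\ell/2)e^\zeta$ pushes forward to
$\bigl((1+\ell/2)^n-\ell^2/4\bigr)/(n-1)!$. By Theorem \ref{boundary},
\begin{align*}
\Phi_T&=\int_{p\in\ell}e^{2p}(s+s^2p/2)\Bigl[
\frac{\ka_1}{9!}\bigl(1+U_{10}\ell+(V_{10}-\tfrac14)\ell^2\bigr)\\
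&\hspace{4.5cm}+\frac{\ka_2}{10!}(p-\ell/2)(1+U_{10}\ell+V_{10}\ell^2)\Bigr]\\
&=\frac{\ka_1}{4\cdot9!}(9s^4+78s^3+186s^2+128s)
+\frac{\ka_2}{4\cdot10!}(21s^3+75s^2+61s),\\
\Phi_I&=\frac{\ka_3}{11!}(V_{12}-\tfrac14)
=\frac{\ka_3}{4\cdot11!}(32s^2+96s+65).
\end{align*}

\point
Multiplying the coefficient of $s^a$ by $a!\,(13-a)!$ gives Table
\ref{btable}. For example,
$\be^{13}[P]=13!\cdot8555/(480\cdot6!)=154143990$.

\begin{table}[ht]
\begin{center}\scriptsize
\begin{tabular}{|c|r|r|r|r|r|r|r|}\hline
$a$&$H$&$P$&$Q$&$X$&$Y$&$T$&$I$\\ \hline
7&0&84&0&0&0&0&0\\
6&0&2268&144&0&0&0&0\\
5&8192&34930&3944&0&150&0&0\\
4&221184&358344&48420&8064&2700&502848&0\\
3&3271680&2666160&354600&211680&19170&11514960&0\\
2&29610240&14610288&1684320&2328480&59400&103379760&86676480\\
1&181098720&57943116&5123448&15218280&0&432954720&1560176640\\
0&807144624&154143990&8975538&67297230&0&0&13732804800\\ \hline
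\end{tabular}
\end{center}
\caption{The numbers $\al^a\be^{13-a}[Z]$; all vanish for $a\ge8$}
\label{btable}
\end{table}

\section{The recursion}

Let $E_a=\al^a\be^{13-a}[E]$. By Theorem \ref{boundary}, this is the
sum of row $a$ of Table \ref{btable} with weights $2,4,3,3,4,1,1$. By
Section \ref{graph},
$$N_{14}=1,\qquad N_a=6N_{a+1}-E_a.$$
Running the recursion proves the following.

\tpoint{Theorem}\label{main}
{\em For $0\le a\le14$, the number of smooth plane quartics through $a$
general points and tangent to $14-a$ general lines is the number $N_a$
in Table \ref{ntable}. Every solution has multiplicity one.} \qed

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|r|r|}\hline
$a$&$E_a$&$N_a$\\ \hline
14&&1\\
13&0&6\\
12&0&36\\
11&0&216\\
10&0&1296\\
9&0&7776\\
8&0&46656\\
7&336&279600\\
6&9504&1668096\\
5&168536&9840040\\
4&2558844&56481396\\
3&30498480&308389896\\
2&319993872&1530345504\\
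1&2648126448&6533946576\\
0&16192488312&23011191144\\ \hline
\end{tabular}
\end{center}
\caption{The characteristic numbers $N_a$}
\label{ntable}
\end{table}

\section{Comparison with earlier methods}

\point
Theorem \ref{boundary} is the counterpart of the first of the two
relations of Zeuthen and Vakil. The stack divisors of \cite{V}
correspond to our $H/2$, $2P$, $Q/2$, $X/2$, $Y$, $T/6$ and $I/12$.
With this dictionary, Table \ref{btable} agrees with
\cite[Table~2]{V}.

Their second relation, for the discriminant, is what brings in the
nodal quartics. Equation (\ref{loc}) takes its place here. The
constants it produces give a check on the calculation:
$\ka_1/6=1552$ and $\ka_3/12=451440$ are Vakil's $\tau$ and $\iota$,
and $\ka_2/6=3280=(3^9-3)/6$ is the number of connected triple covers
of a line with ten given simple branch points. None of these
interpretations was used above.

\point
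Kretschmer's construction \cite{Kr} gives more than ours: a smooth
stack on which the tangency conditions have no base points, for quartic
hypersurfaces of any dimension. For the plane numbers it can be
avoided. His first two blow-ups, along the quartics $\ell^4$ and
$\ell^3m$, are replaced by the three constants $\ka_i$, and the other
five by one Newton polyhedron. As a result, no centres have to be
glued or followed through successive blow-ups, and no normal bundles of
centres enter the calculation.

\end{document}
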